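# The force-monopole identity of a mean-field glass at all of its minima: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a mean-field glass of coupled anharmonic oscillators, the stiffness of the response to a local force has been related to two global susceptibilities. That derivation treats the diagonal of the Hessian as independent of the couplings, although the couplings determine it. We remove this assumption and find exactly when the relation holds. For all minima of a sample at once, it is asymptotically valid if and only if $\sqrt N\lambda_1\chi_{\rm SG}\to\infty$, where $\lambda_1$ is the lowest Hessian eigenvalue and $\chi_{\rm SG}$ is the spin-glass susceptibility. When this condition holds with $\chi_{\rm SG}$ bounded, we prove two further identities. The participation number of the response is $(1+J^2\chi_{\rm SG})^2$, and the energy along the response is the full quartic effective potential of the replica solution. After an arbitrarily weak pinning, of strength much larger than $N^{-1/2}$, the stiffness relation holds at every minimum with no spectral hypothesis.

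## I. Background and motivation

The response of a glass to a localized force is a useful probe of its soft, nonphononic excitations [1]. Suda, Lerner and Bouchbinder [2] brought this probe to the mean-field model of Refs. [3,4]. Their central result expresses the stiffness $\kappa_i$ of the response to a force on oscillator $i$ as

$$\kappa_i=\frac{a_i-J^2\chi}{1+J^2\chi_{\rm SG}}. \tag{1}$$

Here $a_i$ is a diagonal element of the Hessian, $J$ is the coupling strength, and $\chi$ and $\chi_{\rm SG}$ are the linear and spin-glass susceptibilities. They confirmed Eq. (1) numerically for quenched samples.

Their derivation assumes that the $a_i$ are uncorrelated with the couplings. However, $a_i$ depends on the position of the minimum, which the couplings determine. In related landscapes this dependence produces an isolated soft eigenvalue [5]. One such eigenvalue is invisible in the density of states, but it can contribute a finite amount to $\chi_{\rm SG}$.

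Existing rigorous results do not settle the matter. The edge analysis of deformed Wigner matrices by Lee and Schnelli [6] requires an independent diagonal. Jekel, Sandhu and Shi [7] obtained estimates valid for all diagonals at once by balancing Gaussian concentration against a net of diagonals. They deduced an inverse-square law for the diagonal of a smoothed projector on the spectral edge. Pei [8] used the same balance for the bulk Hessian spectrum of Thouless–Anderson–Palmer states. These estimates concern smoothed functions of the Hessian, whereas Eq. (1) involves its bare inverse square.

We borrow that balance and carry it to the bare inverse, down to the scale $\lambda_1\sim N^{-1/2}$. We then show that Eq. (1) fails at this scale. Both results hold for every minimum, so they cover any preparation protocol.

## II. The model and its known properties

The Hamiltonian is

$$H=\frac12\sum_i k_ix_i^2+\frac1{4!}\sum_i x_i^4+\sum_{i<j}J_{ij}x_ix_j. \tag{2}$$

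The $k_i$ are uniform on $[0,1]$, the $J_{ij}$ are centered Gaussians of variance $J^2/N$, and all are independent. We fix $J>0$. A *minimum* is a stationary point whose Hessian is positive definite. The Hessian $M$ has off-diagonal entries $J_{ij}$ and diagonal entries $a_i=k_i+x_i^2/2$. We write

$$G=M^{-1},\qquad \chi=N^{-1}{\rm Tr}\,G,\qquad \chi_{\rm SG}=N^{-1}{\rm Tr}\,G^2,\qquad K=J^2\chi_{\rm SG}.$$

Angular brackets denote averages over the oscillators.

The replica solution describes independent oscillators in a quartic potential, with stiffness lowered by $J^2\chi$ [3,9]. Following Ref. [2], we attach such a potential to each oscillator of a given minimum:

$$v_i(y)=\tfrac12(k_i-J^2\chi)y^2+\tfrac1{4!}y^4-\delta f_i\,y. \tag{3}$$

The force $\delta f_i$ is fixed by $v_i'(x_i)=0$. The similarity between $v_i''(x_i)$ and Eq. (1) led the authors of Ref. [2] to propose that monopole responses realize these effective oscillators.

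Simulations of quenched minima find a vibrational density of states $\propto\omega^4$ [2,4,10], corresponding to $\lambda_1\sim N^{-2/5}$. They also find $K\approx1$ [2]. Our theorems assume neither observation.

## III. The force monopole response

A unit force on oscillator $i$ produces the displacement $Ge_i$. We normalize it as $u=Ge_i/G_{ii}$, so that $u_i=1$, and define

$$b_i=u\cdot Mu=\frac1{G_{ii}},\qquad Q_i=\sum_{j\ne i}u_j^2 .$$

The monopole stiffness and the participation number are then

$$\kappa_i=\frac{G_{ii}}{(G^2)_{ii}}=\frac{b_i}{1+Q_i},\qquad n_i=\frac{(1+Q_i)^2}{1+\sum_{j\ne i}u_j^4}. \tag{4}$$

We measure the error in Eq. (1) by

$$\Delta_i=\kappa_i-\frac{a_i-J^2\chi}{1+K},\qquad \mathcal E=\langle\min(|\Delta|,1)\rangle .$$

The quantity that controls this error is the fraction of $\chi_{\rm SG}$ carried by the lowest mode,

$$w=\frac1{N\lambda_1^2\chi_{\rm SG}}\in[N^{-1},1]. \tag{5}$$

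Below, *with overwhelming probability* means with probability at least $1-e^{-cN}$ for large $N$. The constant $c>0$ depends only on the fixed parameters.

## IV. The identity at every minimum

**Theorem 1.** *Fix $K_0$. There is $C=C(J,K_0)$ such that, with overwhelming probability, the following holds at every minimum with $K\le K_0$. Put $\varepsilon=w^{1/30}$. All but $C\varepsilon N$ oscillators satisfy*

$$|b_i-(a_i-J^2\chi)|\le C\varepsilon,\qquad |Q_i-K|\le C\varepsilon,\qquad \sum_{j\ne i}u_j^4\le\varepsilon^2, \tag{6}$$

*and, for every real $t$,*

$$\big|H(x+tu)-H(x)-[v_i(x_i+t)-v_i(x_i)]\big|\le C\varepsilon\,(t^2+t^4). \tag{7}$$

*The bounds (6) also hold for every choice of diagonal $a$ with $M\succ0$, $\langle a\rangle\le1+10J$ and $K\le K_0$. In all these cases $\mathcal E\le C\varepsilon$.*

The proof is in Appendices A–D. The difficult quantity is $Q_i$, because a vanishing fraction of the modes may carry a finite part of it. We avoid estimating those modes individually. Instead we prove a lower bound on ${\rm Tr}\,Z^{T}MZ$ that holds for all matrices $Z$ and is nearly saturated at $Z=G$. The slack in the bound is a sum of squares, one for each oscillator, and its smallness gives $Q_i\approx K$.

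## V. A converse and the complete criterion

Theorem 1 leaves two cases: the lowest mode carries a finite fraction of $\chi_{\rm SG}$, or $\chi_{\rm SG}$ diverges. The next theorem treats both.

**Theorem 2.** *Fix $\nu>0$.*

*(a) For every $K_0,w_0>0$ there is $\delta>0$ with the following property. With overwhelming probability, at every minimum with $K\le K_0$ and $w\ge w_0$, fewer than $\nu N$ oscillators have $|\Delta_i|\le\delta$.*

*(b) There is $C$ such that, with overwhelming probability, at every minimum all but $\nu N$ oscillators have*

$$\frac1{CK}\le\kappa_i\le\frac C{\sqrt K}.$$

The proof is in Appendices E and F. For part (a), we show that the amplitudes of a dominant mode fluctuate from site to site. The probability that they match a prescribed profile is so small that even exponentially many minima do not supply an exception. Part (b) proves the expectation of Ref. [2] that typical monopole stiffnesses stay positive exactly when $\chi_{\rm SG}$ stays finite.

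**Corollary 1.** *Almost surely, for every sequence of minima with $N\to\infty$,*

$$\mathcal E\to0\quad\Longleftrightarrow\quad\sqrt N\,\lambda_1\,\chi_{\rm SG}\to\infty. \tag{8}$$

*Proof.* By the Borel–Cantelli lemma, both theorems eventually hold for each rational choice of their parameters. The condition in Eq. (8) is equivalent to $w/K\to0$. Pass to a subsequence along which $w$ and $K$ converge, allowing $K\to\infty$.

If $K\to\infty$, the condition holds. Both sides of Eq. (1) then vanish at typical sites, by Theorem 2(b) and the bounds $\chi^2\le\chi_{\rm SG}$ and $\langle a\rangle\le C$ of Appendix A.

If $K$ is bounded, the condition reduces to $w\to0$, since $K$ is also bounded below (Appendix A). Theorems 1 and 2(a) give the two directions. ∎

For bounded $\chi_{\rm SG}$ the criterion is therefore $\lambda_1\gg N^{-1/2}$, with no logarithmic correction. The scaling $\lambda_1\sim N^{-2/5}$ reported for quenches satisfies it. The criterion can also be enforced by attaching a weak spring of stiffness $\mu$ to each oscillator, at its position in the minimum.

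**Corollary 2.** *Let $0<\mu_N\le J$ and $\sqrt N\mu_N\to\infty$. Compute all quantities in Eq. (1) from $M+\mu_NI$. Then, almost surely, $\mathcal E\to0$ uniformly over all minima.*

*Proof.* The shifted diagonal is covered by the last part of Theorem 1, and $w\le C/(N\mu_N^2)\to0$. This settles subsequences with bounded $K$. If $K\to\infty$, use the small-$w$ case of Theorem 2(b). Its proof in Appendix F applies to all the diagonals allowed in Theorem 1. ∎

## VI. Localization, the effective potential and finite-size fluctuations

Equations (4) and (6) give, at all but $C\varepsilon N$ sites,

$$n_i=(1+J^2\chi_{\rm SG})^2+O(\varepsilon). \tag{9}$$

Reference [2] reports a mean participation number close to $4$ and, separately, $J^2\chi_{\rm SG}\approx1$. Equation (9) links these observations: the typical participation number tends to $4$ exactly when $J^2\chi_{\rm SG}\to1$. By Eq. (6), the response consists of the forced oscillator and a cloud of squared norm $K$, in which no other oscillator moves appreciably.

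Equation (7) extends the proposed correspondence with the replica potential from the curvature to the whole quartic. It also determines the anharmonic coefficients along typical monopole responses, which serve as starting directions in the barrier search of Ref. [11].

Finally, Theorem 2(a) bounds sample-averaged errors from below.

**Corollary 3.** *Let any protocol select a minimum in each sample. Let $P_N$ be the probability that $K\le K_0$ and $\lambda_1\le J/\sqrt N$. Then*

$$\mathbb E\langle\Delta^2\rangle\ge c_1(P_N-e^{-cN}),\qquad c_1=c_1(J,K_0)>0.$$

*Proof.* Such samples have $w\ge1/K_0$. Apply Theorem 2(a) with $\nu=1/2$. ∎

Suppose that the quartic law extends to $\lambda_1\sim N^{-1/2}$, in the sense that $P_N\gtrsim N(N^{-1/2})^{5/2}=N^{-1/4}$. Then the sample-averaged root-mean-square error is at least of order $N^{-1/8}$. Under this hypothesis, the $N^{-1/5}$ scaling proposed in Ref. [2] cannot be the asymptotic behavior of that average, although it may describe typical samples.

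## VII. Summary and discussion

We replaced the independence assumption behind Eq. (1) by a necessary and sufficient spectral condition, valid for all minima of a sample. At finite $\chi_{\rm SG}$, the same condition fixes the participation number and the anharmonic energy of the response.

Several questions remain open.

- We have not proved that an unpinned quench satisfies Eq. (8), nor that it gives $K=1$. Corollary 1 shows that proving Eq. (1) for the quench is equivalent to proving Eq. (8).
- We have not determined how often minima violating Eq. (8) occur.
- The exponent $1/30$ is not optimized, and the exceptional oscillators in Theorem 1 may include the softest ones.
- Equation (7) concerns the straight line along the linear response. It does not describe avalanches that a finite force may trigger.

## Appendix A: Units, standard tools and a priori bounds

Rescaling $x\to\sqrt J\,x$ and $H\to J^2H$ sets $J=1$ and makes $k_i$ uniform on $[0,k_0]$, with $k_0=1/J$. Then $K=\chi_{\rm SG}$ and $M={\rm diag}(a)+W$. The matrix $W$ has zero diagonal and off-diagonal entries of variance $1/N$.

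We write $\|\cdot\|$ for Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm. We regard $W$ as a point of $\mathbb R^{N(N-1)/2}$, with $|W|^2=\|W\|_F^2/2$ and density $\propto e^{-N|W|^2/2}$. Constants $C,c$ may change from line to line.

We use four standard facts.

1. With overwhelming probability $\|W\|\le3$ [12]. We work on this event.
2. A 1-Lipschitz function of $W$ exceeds its mean by $t$ with probability at most $e^{-Nt^2/2}$. The same bound holds for the probability that $W$ is farther than $t$ from a given set of probability at least $1/2$ [12].
3. If two Gaussian processes have equal means, the one with smaller increment variances has the smaller expected maximum (Sudakov–Fernique [13]).
4. For a smooth Gaussian field whose gradient is nondegenerate, the expected number of stationary points with a property $\mathcal P$ is $\int dx\,\rho_x\,\mathbb E[\,|\det M|\,1_{\mathcal P}\mid\nabla H(x)=0]$. Here $\rho_x$ is the density of $\nabla H(x)$ at zero (Kac–Rice [14]).

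Let $x^3$ be the vector with entries $x_i^3$. Stationarity reads $x^3/6=-({\rm diag}(k)+W)x$. Multiplying by $x$ gives $\langle x^2\rangle^2\le\langle x^4\rangle\le18\langle x^2\rangle$. Hence

$$\langle x^2\rangle\le18,\qquad\|x^3\|\le C\sqrt N,\qquad Mx=x^3/3. \tag{A1}$$

Set $L=k_0+10$. Call a diagonal $a$ *admissible* if $M\succ0$ and $\langle a\rangle\le L$. Every minimum gives an admissible diagonal, and it remains admissible after a shift by $\mu\in[0,1]$. Jensen's inequality gives $\chi\ge1/L$ and $K\ge\chi^2$. Since $\|G\|^2=wNK$, $\|G\|_F^2=NK$ and $w\ge1/N$,

$$\|G^2\|_F\le NK\sqrt w,\qquad\|G\|_F\le L\,NK\sqrt w. \tag{A2}$$

The parameter $\eta$ ranges over the powers of two in $[N^{-1/6},1/2]$, and $\ell=\log(1/\eta)$. There are $O(\log N)$ such values, so Lemmas 1 and 2 below can be used for all of them together.

Let $\mathcal A_\eta$ be the set of vectors whose entries are positive multiples of $\eta$ and whose mean is at most $L+1$. Counting integer vectors of bounded sum gives

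$$|\mathcal A_\eta|\le[e(L+1)/\eta]^N\le e^{C\ell N}.$$

For admissible $a$, define $\hat a_i=\eta\lceil a_i/\eta\rceil+\eta$. Then $\hat a\in\mathcal A_\eta$, and $D={\rm diag}(\hat a-a)$ satisfies $\eta\preceq D\preceq2\eta$. Hats denote quantities computed from $\hat M=M+D\succeq\eta$.

The identity $G-\hat G=GDG-GD\hat GDG$ gives

$$0\preceq G-\hat G\preceq2\eta\,G^2. \tag{A3}$$

With $\beta_i=1/\hat G_{ii}$, we have $b_i\le\beta_i\le\hat a_i$ and $\hat\chi=\langle1/\beta\rangle$.

## Appendix B: A cavity relation for all diagonals

**Lemma 1.** *With probability at least $1-e^{-N}$, for every $\hat a\in\mathcal A_\eta$ with $\hat M\succeq\eta$,*

$$\hat a_i-\hat\chi=\beta_i(1-r_i),\qquad\|r\|\le C\ell\,\eta^{-2}. \tag{B1}$$

*Proof.* We use a Gaussian change of variables, as in the usual derivation of loop equations. Fix $\hat a$ and a unit vector $\phi$, and drop the hats. On the convex set $\mathcal C=\{W:M\succeq\eta\}$, define the vector field

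$$U_{ij}=(\phi_i+\phi_j)G_{ij},\qquad i<j.$$

It is the off-diagonal part of $\Phi G+G\Phi$, where $\Phi={\rm diag}(\phi)$. Its derivative $U'$ has entries

$$\partial U_{ij}/\partial W_{kl}=-(\phi_i+\phi_j)(G_{ik}G_{lj}+G_{il}G_{kj}).$$

Using $\|G\|\le1/\eta$ and $\sum_{i<j}(\phi_i+\phi_j)^2\le2N$, we obtain

$$|U|^2\le2\eta^{-2},\qquad\|U'\|\le2\eta^{-2},\qquad\|U'\|_F^2\le4N\eta^{-4}.$$

Take $t=\eta^2/4$. Then $\|tU'\|\le1/2$, so $W\mapsto W-tU$ is injective on $\mathcal C$. Expanding the logarithm gives

$$\log\det(I-tU')\ge-t\,{\rm div}\,U-t^2\|U'\|_F^2.$$

The image of $\mathcal C$ has Gaussian measure at most one. Changing variables therefore yields

$$\mathbb E\Big[1_{\mathcal C}\exp\big\{t\,(N\,W\cdot U-{\rm div}\,U)\big\}\Big]\le e^{Nt^2(\eta^{-2}+4\eta^{-4})}\le e^N. \tag{B2}$$

The two terms in the exponent are

$$W\cdot U=\sum_i\phi_i(1-a_iG_{ii}),\qquad-{\rm div}\,U=\sum_i\phi_i\big[N\chi G_{ii}+(G^2)_{ii}-2G_{ii}^2\big].$$

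The exponent is thus $Nt\,\phi\cdot\tilde r$, where $|\tilde r_i-r_i|\le\eta^{-2}/N$.

Apply Markov's inequality to Eq. (B2). Take a union bound over $\hat a\in\mathcal A_\eta$ and over a $1/2$-net of at most $5^N$ unit vectors $\phi$. This gives $\|\tilde r\|\le C\ell/t$, which proves Eq. (B1). ∎

## Appendix C: A trace inequality and the profile of the response

The next lemma is modeled on Lehner's variational formula for spectral edges [15]. We leave one site unconstrained in each column, which makes the bound tight at $Z=G$.

**Lemma 2.** *With probability at least $1-e^{-N}$, every real $N\times N$ matrix $Z$ satisfies*

$$-{\rm Tr}\,Z^TWZ\le2\sqrt q\sum_iy_i+2\eta Nq+C\sqrt\ell\,\|ZZ^T\|_F, \tag{C1}$$

*where $q=\|Z\|_F^2/N$ and $y_i=\big(\sum_{j\ne i}Z_{ij}^2\big)^{1/2}$.*

*Proof.* Fix $s\in\mathcal A_\eta$ and an index $j$. Define

$$\Gamma_j=\max_{\|z\|=1}\Big[-z\cdot Wz-\sum_{i\ne j}z_i^2/s_i\Big].$$

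The increments of $z\cdot Wz$ have variance at most

$$\frac4N\big[1-(z\cdot z')^2\big]\le\frac4N\|z-z'\|^2.$$

By fact 3, we may bound $\mathbb E\Gamma_j$ by replacing $-z\cdot Wz$ with $2g\cdot z/\sqrt N$, where $g$ is a standard Gaussian vector. Completing the square for each $i\ne j$ gives

$$\mathbb E\Gamma_j\le\langle s\rangle+2/\sqrt N.$$

The function $\Gamma_j$ is $\sqrt2$-Lipschitz. By fact 2, for large $N$ the set

$$\mathcal B_s=\{W:\Gamma_j\le\langle s\rangle+\eta\ \text{ for all }j\}$$

has probability at least $1-Ne^{-N\eta^2/16}\ge1/2$.

Use fact 2 again, with a union bound over $s$. With probability at least $1-e^{-N}$, every $s\in\mathcal A_\eta$ admits a decomposition

$$W=W_s+E_s,\qquad W_s\in\mathcal B_s,\qquad\|E_s\|_F\le C\sqrt\ell.$$

Given $Z\ne0$, let $s_i$ be the least positive multiple of $\eta$ that is at least $y_i/\sqrt q$. Since $\langle y\rangle\le\sqrt q$, we have $s\in\mathcal A_\eta$. Apply the bound on $\Gamma_j(W_s)$ to column $j$ of $Z$, and sum over $j$:

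$$-{\rm Tr}\,Z^TW_sZ\le\sum_i\Big(\frac{y_i^2}{s_i}+qs_i\Big)+\eta Nq\le2\sqrt q\sum_iy_i+2\eta Nq.$$

Finally, $|{\rm Tr}\,Z^TE_sZ|\le\|E_s\|_F\|ZZ^T\|_F$. ∎

**Lemma 3.** *On the events above, take any admissible $a$ and any set $A$ of oscillators. Put*

$$y_i^2=\sum_{j\in A\setminus\{i\}}G_{ij}^2,\qquad q=\frac1N\sum_{j\in A}(G^2)_{jj}.$$

*Then*

$$\Big\langle\frac{(\beta y-\sqrt q)^2}{\beta}\Big\rangle\le CK\Big(\eta+\frac{\ell\sqrt w}{\eta^2}\Big). \tag{C2}$$

*Proof.* Let $\Pi$ project on the coordinates in $A$. Set $Z=G\Pi$ and $X=ZZ^T$. Then

$${\rm Tr}\,Z^TMZ=\sum_{i\in A}G_{ii},\qquad X_{ii}=1_{i\in A}G_{ii}^2+y_i^2,\qquad{\rm Tr}\,X=Nq\le NK.$$

Lemma 1 gives $a_i\ge\beta_i+\hat\chi-\beta_i|r_i|-2\eta$. Insert this and Eq. (C1) into

$${\rm Tr}\,Z^TMZ=\sum_ia_iX_{ii}+{\rm Tr}\,Z^TWZ.$$

Using $N\hat\chi=\sum_i1/\beta_i$, we find

$$\sum_{i\in A}G_{ii}(\beta_iG_{ii}-1)+\sum_i\frac{(\beta_iy_i-\sqrt q)^2}{\beta_i}\le4\eta NK+\sum_i\beta_i|r_i|X_{ii}+C\sqrt\ell\,\|X\|_F.$$

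The first sum on the left is nonnegative, because $\beta_i\ge b_i$.

Since $0\preceq X\preceq G^2$, Eq. (A2) gives $\|X\|_F\le NK\sqrt w$. Moreover, ${\rm diag}(\hat a)X=\Pi G+(D-W)X$. Therefore

$$\sum_i\beta_i|r_i|X_{ii}\le\|r\|\,\|{\rm diag}(\hat a)X\|_F\le C\ell\eta^{-2}NK\sqrt w.$$

Dividing by $N$ proves Eq. (C2). ∎

## Appendix D: Proof of Theorem 1

Let $a$ be admissible with $K\le K_0$. We may assume that $\varepsilon$ is small, since otherwise all sites may be declared exceptional. Choose $\eta\in[\varepsilon^5,2\varepsilon^5)$.

**Step 1: the curvature.** This step uses only $\varepsilon\ge N^{-1/30}$, with no upper bound on $w$.

Lemma 1 gives $\langle r^2\rangle\le C\ell^2/(N\eta^4)\le C\varepsilon^8$. By Markov's inequality, all but $C\varepsilon N$ sites satisfy

$$\hat a_i\le1/\varepsilon,\qquad(G^2)_{ii}\le1/\varepsilon,\qquad|r_i|\le\varepsilon^2. \tag{D1}$$

At these sites, Eq. (A3) gives

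$$0\le\beta_i/b_i-1=\beta_i(G_{ii}-\hat G_{ii})\le4\varepsilon^3.$$

Hence $\beta_i-b_i\le4\varepsilon^2$. Equation (A3) also gives $0\le\chi-\hat\chi\le2\eta K$. Substituting in Eq. (B1) yields

$$b_i=a_i-\chi+O(\varepsilon). \tag{D2}$$

**Step 2: the norm of the cloud.** With $\varepsilon=w^{1/30}$ we have $\sqrt w\le\eta^3$. The right side of Eq. (C2) is then at most $C\eta\ell\le C\varepsilon^4$. Since $\beta_i\le1/\varepsilon$ under (D1), every set $A$ satisfies

$$\big\langle1_{\rm(D1)}(\beta y-\sqrt q)^2\big\rangle\le C\varepsilon^3. \tag{D3}$$

Take $A$ to contain all sites, so that $q=K$. After discarding another $C\varepsilon N$ sites, we have $|\beta_iy_i-\sqrt K|\le\varepsilon$. Call the remaining set $S$. On $S$,

$$Q_i=b_i^2y_i^2=K+O(\varepsilon).$$

**Step 3: the cloud is spread out.** Choose independent uniform signs $\sigma_j$ and apply Eq. (D3) to $A_\pm=\{j:\sigma_j=\pm1\}$. On $S$, both $\beta_iy_i^\pm$ and $\sqrt{q_\pm}$ are bounded. Hence

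$$\big\langle1_S\,[(\beta y^\pm)^2-q_\pm]^2\big\rangle\le C\varepsilon^3.$$

Averaging over the signs gives

$$\mathbb E_\sigma\big[(\beta_iy_i^+)^2-(\beta_iy_i^-)^2\big]^2=\sum_{j\ne i}(\beta_iG_{ij})^4,$$

$$\mathbb E_\sigma(q_+-q_-)^2=N^{-2}\sum_j(G^2)_{jj}^2\le K^2w.$$

It follows that

$$\frac1N\sum_{i\in S}\sum_{j\ne i}(\beta_iG_{ij})^4\le C\varepsilon^3.$$

Since $|u_j|\le\beta_i|G_{ij}|$, the last bound in Eq. (6) holds outside another $C\varepsilon N$ sites.

At the good sites, $|\Delta_i|\le C\varepsilon(1+a_i)$. As $\langle a\rangle\le L$, this gives $\mathcal E\le C\varepsilon$.

**Step 4: the energy.** At a minimum, the following expansions are exact:

$$H(x+tu)-H(x)=\frac{t^2}2b_i+\frac{t^3}6\sum_jx_ju_j^3+\frac{t^4}{24}\sum_ju_j^4,$$

$$v_i(x_i+t)-v_i(x_i)=\frac{t^2}2(a_i-\chi)+\frac{t^3}6x_i+\frac{t^4}{24}.$$

Equation (6) controls the quadratic and quartic terms. For the cubic term, use $k_j\ge0$ and $b_i\le a_i$:

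$$\frac12\sum_{j\ne i}x_j^2u_j^2\le\sum_{j\ne i}a_ju_j^2=b_i-a_i-u\cdot Wu\le3(1+Q_i).$$

The Cauchy–Schwarz inequality now gives $\big|\sum_{j\ne i}x_ju_j^3\big|\le C\varepsilon$. This proves Eq. (7). ∎

## Appendix E: A dominant mode has no prescribed profile

The argument combines the Kac–Rice formula with a small-ball estimate, in the spirit of the delocalization bounds of Rudelson and Vershynin [16].

Introduce auxiliary independent Gaussians $d_i$ of mean zero and variance $2/N$, and set $k'=k-d$. With overwhelming probability, $\|d\|^2\le4$.

**Lemma 4.** *Fix $w_0,\nu>0$. There is $\delta>0$ with the following property. Let $\mathcal F$ be a deterministic family of at most $N^5$ Borel maps $F(k',x)\in\mathbb R^N$. With overwhelming probability, for every minimum with $w\ge w_0$ and every $F\in\mathcal F$, fewer than $\nu N$ sites satisfy*

$$\big|(G^2)_{ii}/K-F_i(k',x)\big|\le\delta. \tag{E1}$$

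*Proof.* The constants below do not depend on $\delta$.

**Step 1: minima stay away from the origin.** Put $\chi_0=1/(L+1)$, so that $\hat\chi\ge\chi_0$. Use Lemma 1 with a fixed $\eta\le\chi_0/8$. All but a bounded number of sites have $r_i<1$. These sites have $\hat a_i>\hat\chi$, and hence $a_i>3\chi_0/4$.

With overwhelming probability, a fixed positive fraction of the sites have $k_i\le\chi_0/4$. Apart from the bounded number of exceptions, such sites have $x_i^2>\chi_0$. Thus every minimum obeys $\langle x^2\rangle\ge c_0>0$.

Call a minimum *bad* if it obeys this bound, Eq. (A1), ${\rm Tr}\,M\le LN$ and $w\ge w_0$, and if Eq. (E1) holds at $\nu N$ or more sites. It suffices to exclude bad minima.

**Step 2: reduction to a conditional probability.** The matrix $\tilde W=W+{\rm diag}(d)$ belongs to the Gaussian orthogonal ensemble (GOE), and

$${\rm diag}(k)+W={\rm diag}(k')+\tilde W.$$

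On $\|d\|^2\le4$ we have $k'\in[-2,k_0+2]^N$. The joint density of $(k',\tilde W)$ is at most $k_0^{-N}$ times the GOE density. At the cost of a factor $C^N$, we may therefore fix $k'$ in this cube and let $\tilde W$ have its unconditioned GOE law.

Fix $F$ and apply fact 4. The covariance of $\tilde Wx$ is $(\|x\|^2I+xx^T)/N\succeq c_0I$, so $\rho_x\le C^N$. At a bad minimum $\det M\le L^N$. The ball $\langle x^2\rangle\le18$ has volume at most $C^N$.

It is therefore enough to prove, uniformly in $x$ and for large $N$,

$$\mathbb P(x\text{ is bad}\mid\nabla H(x)=0)\le C^N\delta^{\nu N/4-1}. \tag{E2}$$

A sufficiently small $\delta$ then overcomes all the factors $C^N$ and the union over $\mathcal F$.

**Step 3: a direction that detects the lowest mode.** Let $\psi$ be a unit eigenvector for $\lambda_1$. At a bad minimum, $\lambda_1\le L/\sqrt{w_0N}$. Equation (A1) then gives

$$\psi\cdot x^3=3\lambda_1\,\psi\cdot x=O(1).$$

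On the other hand, $(x/\|x\|)\cdot x^3\ge c_0^{3/2}\sqrt N$ and $\|x^3\|\le C\sqrt N$. Hence the component of $\psi$ orthogonal to $x$ has norm at least $2c_2$, for a constant $c_2>0$.

A fixed $1/2$-net of the unit sphere of $x^\perp$ therefore contains a vector $v$ with $|v\cdot\psi|\ge c_2$. At the cost of a factor $5^N$, we fix $v$ and include this inequality in the bad event.

**Step 4: a vector with bounded density.** Let $M'$ be the compression of $M$ to $v^\perp$. Let $h$ be the projection of $Mv$ on $v^\perp$. By rotational invariance of the GOE, $M'$ and $h$ are independent, and $h$ has covariance $I/N$.

Since $x\in v^\perp$, the condition $Mx=x^3/3$ fixes only $M'x$ and $h\cdot x$. Condition also on $M'$. We may assume that $M'\succ0$ and ${\rm Tr}\,M'\le LN$. The vector $h$ is then Gaussian on an affine space of dimension $N-2$, with density at most $(N/2\pi)^{(N-2)/2}$.

Let $G'$ be the inverse of $M'$, extended by $G'v=0$, and define

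$$\xi=\sqrt N\,(v-G'h).$$

The Jacobian of $M'$ on any subspace of dimension $N-2$ is at most the product of its $N-2$ largest eigenvalues. This product is at most $[LN/(N-2)]^{N-2}$. Consequently, $\xi$ has density at most $C^N$ on an affine space of dimension $N-2$.

**Step 5: quadratic constraints.** With $\tau=v\cdot Gv$, the Schur complement formula gives

$$G=G'+\tau\,\xi\xi^T/N,\qquad Gv=\tau\,\xi/\sqrt N.$$

On the bad event, $\tau\ge c_2^2/\lambda_1$ and $\|Gv\|\le1/\lambda_1$. Hence $\|\xi\|\le\sqrt N/c_2^2$.

Put $B=G'/\|G'\|_F$, which is fixed by the conditioning. Squaring $G$ yields

$$(G^2)_{ii}/K=sN(B^2)_{ii}+\xi_i(B\xi')_i+\alpha\,\xi_i^2, \tag{E3}$$

where

$$s=\frac{\|G'\|_F^2}{NK},\qquad\xi'=\frac{2\tau\|G'\|_F}{NK}\,\xi,\qquad\alpha=\frac{\|Gv\|^2}{NK}.$$

Since $0\preceq G'\preceq G$ and $\|G\|_F^2=NK$, we have $s\le1$, $\|\xi'\|\le2\|\xi\|$ and $c_2^2w_0\le\alpha\le1$.

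Round $s$ and $\alpha$ up to multiples of $1/N$. The matrix $B$ has at most $\sqrt N$ eigenvalues above $N^{-1/4}$. Thus $B\xi'$ lies within $CN^{1/4}$ of a ball of radius $C\sqrt N$ in the span of the corresponding eigenvectors. Replace $B\xi'$ by the nearest point of a unit-mesh net of that ball.

These roundings have $e^{o(N)}$ possible outcomes, drawn from a list fixed by $M'$. They change Eq. (E3) by at most $CN^{3/4}$, summed in absolute value over $i$. For large $N$, the change exceeds $\delta$ at fewer than $\nu N/2$ sites.

The bad event therefore implies the following, for some rounding outcome and some set $I$ with $|I|\ge\nu N/2$. For each $i\in I$, a fixed quadratic polynomial in $\xi_i$ has modulus at most $2\delta$. Its leading coefficient is at least $c_2^2w_0$. This confines $\xi_i$ to at most two intervals of total length $C\sqrt\delta$.

**Step 6: volume.** Fix the rounding outcome and $I$. Thicken the allowed set of $\xi$ by discs of radius $\sqrt\delta$ in the two directions normal to its affine space.

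In the thickened set, each coordinate in $I$ still ranges over a set of length at most $C\sqrt\delta$. The other coordinates lie in a ball of radius $C\sqrt N$, whose volume is at most $C^N$. The thickened set thus has volume at most $C^N\delta^{\nu N/4}$.

Divide by the disc area $\pi\delta$ and multiply by the density bound from Step 4. Summing over the rounding outcomes and the at most $2^N$ sets $I$ gives Eq. (E2). ∎

## Appendix F: Proof of Theorem 2

**Part (a).** Choose $R=R(J,K_0,\nu)$ so that all but $\nu N/4$ sites have $a_i\le R$ and $(G^2)_{ii}\le R$. At these sites,

$$R^{-1/2}\le b_i\le R,\qquad\kappa_i\ge R^{-2}.$$

Equation (D2) with $\varepsilon=N^{-1/30}$ gives $b_i=a_i-\chi+o(1)$ outside $o(N)$ sites. Also, $|d_i|\le N^{-1/4}$ outside $4\sqrt N$ sites.

Suppose that $\nu N$ sites have $|\Delta_i|\le\delta'$. Since $(G^2)_{ii}=1/(b_i\kappa_i)$, at least $\nu N/2$ sites then satisfy

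$$\frac{(G^2)_{ii}}K=\frac{\gamma}{(k_i'+x_i^2/2-m)^2}+O(\delta')+o(1), \tag{F1}$$

with $\gamma=(1+K)/K$ and $m=\chi$.

Both $\gamma$ and $m$ are bounded. Rounding them to the grid $N^{-1}\mathbb Z\cap[0,N]$ costs only $o(1)$. The resulting profiles, set to zero where the denominator vanishes, form a deterministic family of at most $N^5$ maps. For small $\delta'$, Eq. (F1) contradicts Lemma 4 applied with $\nu/2$.

**Part (b).** We have

$$\frac1{a_i(G^2)_{ii}}\le\kappa_i\le\frac1{\sqrt{(G^2)_{ii}}}.$$

The lower bound in the theorem follows by applying Markov's inequality to $a_i$ and $(G^2)_{ii}$. For the upper bound, it suffices to show that $(G^2)_{ii}\ge cK$ outside $\nu N/2$ sites.

Put $R=4(L+1)/\nu$. Choose a small fixed $\eta$, and set $w_0=\eta^6$.

If $w\le w_0$, apply Lemma 3 with $A$ containing all sites. This case uses only admissibility of the diagonal. It gives

$$\big\langle(\beta y/\sqrt K-1)^2/\beta\big\rangle\le C\eta\ell.$$

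At most $\nu N/4$ sites have $\beta_i>R$. Among the rest, at most $4RC\eta\ell N$ have $\beta_iy_i<\sqrt K/2$. For small $\eta$ this number is at most $\nu N/4$. All remaining sites satisfy

$$(G^2)_{ii}\ge y_i^2\ge\frac K{4R^2}.$$

If $w>w_0$, apply Lemma 4 with $F=0$ and $\nu/2$. It gives $(G^2)_{ii}>\delta K$ outside $\nu N/2$ sites. ∎
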